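\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that almost complete graphs have\\ fractional triangle decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gruslys and Letzter proved that every graph on $n\ge7$ vertices with at most $n-4$ missing edges has a fractional triangle decomposition. Their proof combines a long induction with a computer search for $n\le13$. We give a short proof that treats all $n\ge 7$ at once. It uses no induction, no computer, and no outside result other than Farkas' lemma.
\end{abstract}

\section{Introduction}

A \emph{fractional triangle decomposition} of a graph $G$ assigns nonnegative weights to the triangles of $G$ so that the triangles containing any given edge have total weight $1$. A \emph{missing edge} is a pair of distinct nonadjacent vertices. We give a new proof of the main theorem of Gruslys and Letzter \cite[Theorem~1.1]{GL}.

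\begin{theorem}\label{thm:main}
Every graph on $n\ge7$ vertices with at most $n-4$ missing edges has a fractional triangle decomposition.
\end{theorem}

Both $7$ and $n-4$ are best possible \cite{GL}. We also recover the weighted form \cite[Corollary~1.2]{GL}, which Gruslys and Letzter used to prove a conjecture of Erd\H{o}s on packing monochromatic triangles \cite{GL2}.

\begin{corollary}\label{cor:weighted}
Let $n\ge7$, and let $\phi\colon E(K_n)\to[0,1]$ satisfy $\sum_e(1-\phi(e))\le n-4$. Then the triangles of $K_n$ can be given nonnegative weights so that those containing any given edge $e$ have total weight $\phi(e)$.
\end{corollary}

\paragraph{Previous work.}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It strengthens the theorem to a technical induction hypothesis about packings with bounded triangle weights and bounded uncovered weight \cite[Theorem~2.1]{GL}. The cases $7\le n\le13$ are settled by generating the relevant graphs by computer and solving a linear program for each. The induction step has four cases, and uses Ore's theorem and a fractional version of Hall's theorem.

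Delcourt and Postle \cite{DP} recently proved, by an intricate discharging argument, that minimum degree at least $3n/4$ guarantees a fractional triangle decomposition. This does not apply directly here, since the graphs in Theorem~\ref{thm:main} may have a vertex of degree $3$. Gruslys and Letzter remark, however, that minimum degree results can be used to prove Theorem~\ref{thm:main} for large $n$.

\paragraph{What is new.}
The statements above are due to Gruslys and Letzter; our contribution is the proof of Theorem~\ref{thm:main}. It bypasses their technical induction hypothesis, which we neither use nor reprove. We pass to the dual problem and delete the two ends of a lightest edge. The rest of the graph is estimated by a lemma that counts edge weights only up to a cap. The weight above the cap then helps to pay for the vertices joined to just one of the two deleted vertices.

The dual formulation is standard. It was applied to triangle decompositions by Garaschuk \cite{Gar} and is also the starting point of \cite{DP}. Averaging a dual weighting over automorphisms, and the fact that dual weights need not exceed twice the absolute value of the most negative one, appear in del Valle, Dukes and Garaschuk \cite[Section~2.4 and Proposition~3.1]{VDG}. Treating missing edges as heavy edges is a device also found in \cite{DP}. Deleting both ends of an edge is borrowed from the classical inductive proof of Mantel's theorem.

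\section{The dual problem and a lemma}

For a function $y\colon E(G)\to\mathbb R$ and a subgraph $F$ of $G$, write $y(F)=\sum_{e\in E(F)}y(e)$. Call $y$ \emph{admissible} if $y(T)\ge0$ for every triangle $T$ of $G$.

Farkas' lemma states that a real linear system $M\omega=\phi$ has a solution $\omega\ge0$ if and only if $y^{\mathsf T}\phi\ge0$ for every $y$ with $y^{\mathsf T}M\ge0$. Take $M$ to be the edge--triangle incidence matrix of $G$ and $\phi$ to be the all-ones vector. We see that \emph{$G$ has a fractional triangle decomposition if and only if $y(G)\ge0$ for every admissible $y$.}

\begin{lemma}\label{lem:cap}
Let $y$ be admissible on a graph $F$ with $k\ge5$ vertices and $h$ missing edges. Let $\mu$ be the least nonnegative number such that $y\ge-\mu$ on $E(F)$. Then
\[
\sum_{e\in E(F)}\min\{y(e),2\mu\}\ \ge\ (k-3-2h)\mu .
\]
\end{lemma}

\begin{proof}
If $\mu=0$, both sides vanish. Otherwise there is an edge $st$ with $y(st)=-\mu$. On the complete graph $K$ with vertex set $V(F)$, put $z(e)=\min\{y(e),2\mu\}$ if $e\in E(F)$, and $z(e)=2\mu$ if $e$ is missing from $F$.

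The weighting $z$ is admissible. Indeed, $z\ge-\mu$ everywhere, so a triangle containing an edge of weight $2\mu$ has nonnegative weight. Any other triangle lies in $F$ and has its original weight.

In particular, $z(sw)+z(tw)\ge\mu$ for each of the $k-2$ vertices $w\ne s,t$. Also $z(K-s-t)\ge0$, because summing over all triangles of $K-s-t$ counts each of its edges $k-4\ge1$ times. Hence $z(K)\ge-\mu+(k-2)\mu=(k-3)\mu$. Now subtract $2\mu$ for each missing edge.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ have $n\ge7$ vertices and at most $n-4$ missing edges, and suppose that some admissible $y$ has $y(G)<0$. Averaging $y$ over the automorphisms of $G$ preserves admissibility and the value of $y(G)$. So we may assume that $y$ is invariant under these automorphisms.

Let $uv$ be an edge of minimum weight, say $y(uv)=-\lambda<0$. Put $F=G-u-v$, and define $h$ and $\mu$ for $F$ as in Lemma~\ref{lem:cap}. Then
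\[
\delta:=\lambda-\mu\ge0 .
\]
Partition $V(F)$ into four sets: $A$ consists of the vertices adjacent to $u$ but not $v$, $B$ of those adjacent to $v$ but not $u$, $C$ of those adjacent to both, and $D$ of those adjacent to neither. Counting the missing edges of $G$ gives
\[
|A|+|B|+2|D|+h\ \le\ n-4\ =\ |A|+|B|+|C|+|D|-2,
\]
that is,
\begin{equation}\label{eq:C}
|C|\ \ge\ h+|D|+2 .
\end{equation}

\paragraph{Step 1: adding up the weights.}
For $e\in E(F)$, let $x(e)=\max\{y(e)-2\mu,\,0\}$ be the weight above the cap. Since $F$ has $n-2\ge5$ vertices, Lemma~\ref{lem:cap} gives
\[
y(F)\ \ge\ (n-5-2h)\mu+x(F)\ \ge\ (n-5-2h)\mu+x(G[A])+x(G[B]).
\]
Each $w\in C$ has $y(uw)+y(vw)\ge\lambda$. So $uv$ and the edges between $\{u,v\}$ and $C$ have total weight at least $(|C|-1)\lambda$. The remaining edges of $G$ join $u$ to $A$ or $v$ to $B$. Setting
\[
S_A=x(G[A])+\sum_{w\in A}\bigl(y(uw)+\mu\bigr),\qquad
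S_B=x(G[B])+\sum_{w\in B}\bigl(y(vw)+\mu\bigr),
\]
we obtain
\begin{align}
y(G)&\ge(|C|-1)\lambda+(n-5-2h-|A|-|B|)\mu+S_A+S_B\notag\\
&=(|C|-1)\delta+(2|C|+|D|-2h-4)\mu+S_A+S_B\notag\\
&\ge(h+|D|+1)\delta+S_A+S_B,\label{eq:total}
\end{align}
where the last line applies \eqref{eq:C} to both coefficients.

\paragraph{Step 2: bounding $S_A$ and $S_B$.}
Let $h_A$ be the number of missing edges inside $A$. Put $\varepsilon_A=1$ if $G[A]$ has an isolated vertex, and $\varepsilon_A=0$ otherwise. Define $h_B$ and $\varepsilon_B$ in the same way. We claim that
\begin{equation}\label{eq:S}
S_A\ge-(h_A+\varepsilon_A)\delta
\qquad\text{and}\qquad
S_B\ge-(h_B+\varepsilon_B)\delta .
\end{equation}
By symmetry it suffices to treat $A$. For $w\in A$ write $p(w)=y(uw)+\mu$, and note that $p(w)\ge-\delta$. If no $p(w)$ is negative (for instance if $A$ is empty), then $S_A\ge0$. Otherwise choose $w_0\in A$ minimising $p$, say $p(w_0)=-\alpha$ with $0<\alpha\le\delta$. Let $d$ be the degree of $w_0$ in $G[A]$. For each neighbour $w$ of $w_0$ in $A$, the triangle $uw_0w$ gives
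\[
p(w)+x(w_0w)\ \ge\ y(uw)+y(w_0w)-\mu\ \ge\ -y(uw_0)-\mu\ =\ \alpha .
\]
The other vertices of $A$ are $w_0$ and its at most $h_A$ non-neighbours, and each of them has $p\ge-\alpha$. Since $x\ge0$ and $d\ge1-\varepsilon_A$, we get
\[
S_A\ \ge\ (d-1-h_A)\alpha\ \ge\ -(h_A+\varepsilon_A)\alpha\ \ge\ -(h_A+\varepsilon_A)\delta ,
\]
as claimed.

\paragraph{Step 3: using the symmetry.}
By \eqref{eq:total} and \eqref{eq:S},
\[
0\ >\ y(G)\ \ge\ \bigl((h-h_A-h_B)+|D|+1-\varepsilon_A-\varepsilon_B\bigr)\,\delta .
\]
As $h-h_A-h_B$ and $|D|$ are nonnegative integers, this forces
\[
\delta>0,\qquad h=h_A+h_B,\qquad D=\varnothing,\qquad \varepsilon_A=\varepsilon_B=1 .
\]
Thus every missing edge of $G$ lies inside $A\cup\{v\}$ or inside $B\cup\{u\}$, and there are isolated vertices $a$ of $G[A]$ and $b$ of $G[B]$. It follows that $a$ and $v$ have the same neighbourhood in $G$, namely $V(G)\setminus(A\cup\{v\})$. Likewise $b$ and $u$ have the same neighbourhood.

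Swapping $v$ with $a$ and $u$ with $b$ is therefore an automorphism of $G$. It maps $uv$ to the edge $ab$ of $F$, so $-\lambda=y(uv)=y(ab)\ge-\mu$. This contradicts $\delta>0$. \qed

\section{Proof of Corollary~\ref{cor:weighted}}

By Farkas' lemma it suffices to show that $\sum_e\phi(e)y(e)\ge0$ for every admissible $y$ on $K_n$. Let $H$ consist of the $n-4$ heaviest edges of positive weight, or of all edges of positive weight if there are fewer than $n-4$. The numbers $1-\phi(e)$ lie in $[0,1]$ and sum to at most $n-4$, so $\sum_e(1-\phi(e))y(e)\le y(H)$. Therefore
\[
\sum_e\phi(e)y(e)\ \ge\ y(K_n)-y(H)\ =\ y\bigl(K_n-E(H)\bigr)\ \ge\ 0,
\]
where the last inequality holds because $K_n-E(H)$ has a fractional triangle decomposition by Theorem~\ref{thm:main}. \qed

\end{document}
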